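# CONSISTENCY OF THE SIMULATED MOMENTS ESTIMATOR WITHOUT MONOTONICITY

Claude

*Autonomous unpublished manuscript*

Santos (2010) proved the strong consistency of the simulated moments estimator for monotone Markov models and left the nonmonotone case open. We give a necessary and sufficient condition for the uniform law of large numbers behind his theorem, assuming only measurable dynamics and ergodic shocks. The condition is that all stationary solutions of the model, including those that anticipate the shocks, have the same marginal law. We verify it for monotone models that may lack the Feller property, and for nonmonotone, discontinuous models that do not expand distances exponentially. Monotonicity cannot simply be deleted: the estimator is inconsistent in a correctly specified, uniformly ergodic model that satisfies all of Santos's other assumptions. Under those other assumptions, consistency is always restored by searching over a grid with subexponentially many points, and this growth rate is sharp.

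*Key words and phrases.* Simulation-based estimation, strong consistency, uniform law of large numbers, random dynamical system, stationary solution.

## 1. Introduction

A common way to estimate a dynamic model is to draw one sequence of shocks, simulate the model with these shocks at every parameter value, and select the value whose simulated moments are closest to those of the data. We study this procedure for the recursion

$$s_n=\varphi(s_{n-1},\varepsilon_n,\theta),\qquad n=1,2,\ldots,\tag{1.1}$$

with state $s_n$, shock $\varepsilon_n$ and parameter $\theta$. The parameter is selected after the shocks are drawn, so a law of large numbers at each fixed $\theta$ is not enough.

Santos ([14], Proposition 4.3 and Theorem 4.4) proved a law of large numbers that is uniform in the parameter and the initial condition, and deduced strong consistency. He assumed i.i.d. shocks, monotonicity, the Feller property, a continuity condition in $\theta$ that is uniform in the shock, and uniqueness of the invariant probability. He left nonmonotone systems for later work, and suggested that the Feller property could not be avoided without other special conditions.

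We determine when this uniform law holds. An optimizer that sees the whole shock sequence can select a path whose present state depends on future shocks. Uniqueness of the invariant probability says nothing about such paths. Theorem 4.2 shows that the uniform law holds, with a continuous limit, if and only if the marginal law is unique among *all* stationary solutions, anticipating or not. We verify this criterion for a class of monotone models strictly larger than that of [14] (Theorem 4.4), and for nonmonotone models with finitely many nonexpanding regimes, such as inventory models (Theorem 4.5).

One would like the theorem of [14] to remain true with monotonicity deleted. Theorem 4.6 shows that it does not. Theorem 4.7 shows that it does once the search is confined to $e^{o(N)}$ parameter values, where $N$ is the simulation length, and Corollary 4.8 shows that this rate cannot be improved. For Lipschitz models one may instead keep the whole parameter space and let the number of simulated paths grow, however slowly.

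The closest statistical results, besides [14], are those of Duffie and Singleton [5], Santos [13] and Forneron [6]. Their strong consistency or uniform convergence theorems rely on contraction or monotonicity. For the stability of monotone chains at a fixed parameter, see [9, 11]. Our criterion adapts the semi-uniform ergodic theorems of [3, 10, 15], which concern continuous maps; see [16] for maps with negligible discontinuity sets. We apply their variational principle to the closure of the set of simulated paths, which removes every continuity requirement. Theorem 4.5 is related to the principle of Ledrappier [12] and Crauel [4] that anticipation requires a positive Lyapunov exponent. Exceptional parameter values that depend on the noise, as in Theorem 4.6, are known for random matrix products [7].

## 2. Assumptions

The state space $S\subset\mathbb R^k$ is a compact box with the coordinatewise order, least element $a$ and greatest element $b$. The set $\Theta\subset\mathbb R^l$ is compact, and $\|\cdot\|$ is the max norm. The shocks form a stationary ergodic sequence in a Polish space $E$, with marginal law $Q$.[^1] Put

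$$P_\theta h(s)=\int h(\varphi(s,\varepsilon,\theta))\,Q(d\varepsilon),\qquad \mu h=\int h\,d\mu .$$

Let $[\,\cdot\,]$ be the projection onto $S$, and let $\mathbf 1=(1,\ldots,1)$. The assumptions of [14] are i.i.d. shocks and the following five conditions.

(A.1) *Measurability.* The map $\varphi:S\times E\times\Theta\to S$ is Borel.

(A.2) *Monotonicity.* Each map $\varphi(\cdot,\varepsilon,\theta)$ is increasing (that is, order preserving).

(A.3) *Feller property.* Each $P_\theta$ maps continuous functions to continuous functions.

(A.4) *Continuity in the parameters.* Given $\theta$ and $\kappa>0$, all $\theta'$ in some neighborhood of $\theta$ satisfy, for all $s$ and $\varepsilon$,

$$\big[\varphi([s-\kappa\mathbf 1],\varepsilon,\theta)-\kappa\mathbf 1\big]\le\varphi(s,\varepsilon,\theta')\le\big[\varphi([s+\kappa\mathbf 1],\varepsilon,\theta)+\kappa\mathbf 1\big].$$

(A.5) *Uniqueness.* Each $P_\theta$ has exactly one invariant probability $\mu_\theta$.

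Only (A.1) is maintained throughout. Some results use one of the following conditions.

(B.1) *Continuous transitions.* For continuous $h$, the function $P_\theta h(s)$ is continuous in $(s,\theta)$.

(B.2) *Almost sure continuity.* For each $(s,\theta)$, the map $\varphi(\cdot,\varepsilon,\cdot)$ is continuous at $(s,\theta)$ for $Q$-almost every $\varepsilon$.

(B.3) *Nonexpanding regimes.* We have $\varphi(s,\varepsilon,\theta)=g_{r(s,\varepsilon,\theta)}(s,\varepsilon,\theta)$, where the Borel maps $g_1,\ldots,g_J$ take values in $S$ and are continuous in $(s,\theta)$. The regime $r$ is Borel, and for each $(s,\theta)$ the function $r(\cdot,\varepsilon,\cdot)$ is constant near $(s,\theta)$ for $Q$-almost every $\varepsilon$. Let $L_n$ be the largest Lipschitz constant of the maps $g_{j_n}(\cdot,\varepsilon_n,\theta)\circ\cdots\circ g_{j_1}(\cdot,\varepsilon_1,\theta)$, over all $j_1,\ldots,j_n$. For each $\theta$, almost surely, every $L_n$ is finite and

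$$\limsup_{n\to\infty}n^{-1}\log L_n\le 0.\tag{2.1}$$

Condition (2.1) holds if the $g_j(\cdot,\varepsilon,\theta)$ share a Lipschitz constant $L_\theta(\varepsilon)$ with $\int\log L_\theta\,dQ\le0$. No strict contraction is required. Clearly (B.3) implies (B.2), and (B.2) implies (B.1).

**Lemma 2.1.** *Conditions (A.3) and (A.4) imply (B.1). Together with (A.2), they imply (B.2).*

The converse fails. The increasing map $\varphi=1_{\{\varepsilon\le\theta\}}$, with uniform $\varepsilon$, satisfies (B.2) but not (A.4).

Finally, let $\overline\varphi(s,\varepsilon,\theta)$ and $\underline\varphi(s,\varepsilon,\theta)$ be the coordinatewise upper and lower semicontinuous envelopes of $\varphi$ in $(s,\theta)$, for fixed $\varepsilon$. Suprema and infima of Borel functions over $S\times\Theta$ are universally measurable, and so are their compositions ([1], Chapter 7). All probability measures are taken to be complete.

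[^1]: Reference [14] allows any measurable space of shocks. A jointly measurable $\varphi$ involves only countably many sets of shocks, so these can be recoded in $\{0,1\}^{\mathbb N}$, with conditions on $\varepsilon$ read almost surely.

## 3. The simulated moments estimator (SME)

### 3.1. Model simulation

Let $\gamma$ be the law of $\omega=(\varepsilon_1,\varepsilon_2,\ldots)$ on $\Omega=E^{\mathbb N}$. Write $s_n(s_0,\omega,\theta)$ for the solution of (1.1), and

$$\nu_N(s_0,\omega,\theta)=\frac1N\sum_{n=1}^N\delta_{s_n(s_0,\omega,\theta)}$$

for its sample distribution. The letter $T$ denotes the left shift on any space of sequences.

### 3.2. Stationary solutions

Let $X$ be the compact space of sequences $x=(x_0,x_1,\ldots)$ in $S$. Let $K(\omega)$ be the closure in $\Theta\times X$ of the set of simulated paths

$$\big\{(\theta,(s_n(s_0,\omega,\theta))_{n\ge0}):\ \theta\in\Theta,\ s_0\in S\big\}.$$

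**Definition.** A *stationary solution at* $\theta$ is a shift-invariant probability $\pi$ on $\Omega\times X$, with first marginal $\gamma$, such that $(\theta,x)\in K(\omega)$ for $\pi$-almost every $(\omega,x)$. Its *marginal law* is the law of $x_0$. The set of these marginal laws is denoted by $\mathcal M(\theta)$.

If $\varphi$ is continuous in $(s,\theta)$, then $(\theta,x)\in K(\omega)$ just means that $x$ solves (1.1). The definition does not require $x_0$ to be independent of $\varepsilon_1,\varepsilon_2,\ldots$. For i.i.d. shocks, the stationary Markov chains are particular stationary solutions, so $\mathcal M(\theta)$ contains every invariant probability of $P_\theta$. Our criterion is:

(U) *For every $\theta$, the set $\mathcal M(\theta)$ has exactly one element.*

### 3.3. The SME

Let $f:S\to\mathbb R^p$ and $G:\mathbb R^p\times\mathbb R^p\to\mathbb R$ be continuous. The data supply sample moments $\tilde f_N$ that converge almost surely to $\bar f$, as they do for stationary ergodic data. The distance functions $G_N$ and the simulation lengths $\tau_N$ may be random. Almost surely, $G_N\to G$ uniformly on compact sets and $\tau_N\to\infty$. The sample objective is

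$$\mathcal G_N(\theta)=G_N\big(\nu_{\tau_N}(s_0,\omega,\theta)f,\ \tilde f_N\big).\tag{3.1}$$

An *SME* is a sequence $\hat\theta_N$ with $\mathcal G_N(\hat\theta_N)-\inf_\Theta\mathcal G_N\to0$. It is *exact* if $\hat\theta_N$ minimizes $\mathcal G_N$. Given a family of laws $\mu_\theta$, we say that $\theta^0$ is *identified* if it is the unique minimizer of $G(\mu_\theta f,\bar f)$.

## 4. Main results

We first describe the possible limits of the sample distributions. Convergence of measures is weak convergence. All proofs are in Section 7.

**Lemma 4.1** (Limits of sample distributions). *Assume (A.1).*

*(a) There is a set $\hat\Omega$ with $\gamma(\hat\Omega)=1$ and the following property. If $\omega\in\hat\Omega$, $N_j\to\infty$, $\theta_j\to\theta$ and $s_0^j\in S$, then every limit point of $\nu_{N_j}(s_0^j,\omega,\theta_j)$ lies in $\mathcal M(\theta)$. In particular, $\mathcal M(\theta)$ is nonempty.*

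*(b) Every element of $\mathcal M(\theta)$ is a mixture of marginal laws of ergodic stationary solutions at $\theta$. If $\mu$ is such a marginal law, then for almost every $\omega$ there are $\theta_N\to\theta$ and $s_0^N\in S$ with $\nu_N(s_0^N,\omega,\theta_N)\to\mu$.*

**Theorem 4.2** (Exact criterion for uniform convergence). *Assume (A.1). For continuous $f:S\to\mathbb R^p$ and $m:\Theta\to\mathbb R^p$, almost surely,*

$$\lim_{N\to\infty}\sup_{s_0,\theta}\|\nu_N(s_0,\omega,\theta)f-m(\theta)\|=\sup_\theta\sup_{\mu\in\mathcal M(\theta)}\|\mu f-m(\theta)\|.\tag{4.1}$$

*Condition (U) holds if and only if there is a weakly continuous family $\{\mu_\theta\}$ such that, for every continuous $f$,*

$$Z_N:=\sup_{s_0,\theta}\|\nu_N(s_0,\omega,\theta)f-\mu_\theta f\|\to0\quad\text{almost surely}.\tag{4.2}$$

*In that case $\mathcal M(\theta)=\{\mu_\theta\}$. If moreover the shocks are i.i.d., then for every $\epsilon>0$ there are $C,c>0$ with $\gamma(Z_N>\epsilon)\le Ce^{-cN}$ for all $N$.*

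Statement (4.2) is the conclusion of [14], Proposition 4.3. For a given estimation problem, less than (U) is needed.

**Theorem 4.3** (Strong consistency of the SME). *Assume (A.1), and suppose that*

$$G(\mu f,\bar f)>G(\mu^0f,\bar f)\quad\text{whenever }\theta\ne\theta^0,\ \mu\in\mathcal M(\theta),\ \mu^0\in\mathcal M(\theta^0).\tag{4.3}$$

*Then, almost surely, every SME converges to $\theta^0$, even if $s_0$ depends on $N$ and $\omega$. In particular, this holds if (U) holds and $\theta^0$ is identified.*

*Conversely, suppose that $G\ge0$ and $G(\bar f,\bar f)=0$. If an ergodic stationary solution at some $\theta^*$ has marginal law $\mu$ with $\mu f=\bar f$, then almost surely there are initial conditions $s_0^N$ and an SME that converges to $\theta^*$.*

The next two theorems verify (U). Let $\overline s_n$ be the path generated by $\overline\varphi(\cdot,\cdot,\theta)$ from $b$, and $\underline s_n$ the path generated by $\underline\varphi(\cdot,\cdot,\theta)$ from $a$.

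**Theorem 4.4** (Monotone models). *Assume (A.1) and (A.2). Then (U) holds under any one of the following conditions:*

*(a) For each $\theta$, $\mathbb E\|\overline s_n-\underline s_n\|\to0$.*

*(b) The shocks are i.i.d., and for each $\theta$ the two envelopes have one and the same unique invariant probability.*

*(c) The shocks are i.i.d., and (B.2) and (A.5) hold.*

By Lemma 2.1, part (c) already contains Proposition 4.3 and Theorem 4.4 of [14]. Part (b) dispenses with the Feller property, and part (a) also with independence.

**Theorem 4.5** (Nonexpanding models). *Let the shocks be i.i.d. Then (A.1), (B.3) and (A.5) imply (U).*

Neither monotonicity nor (2.1) can simply be dropped. Moreover, the zero in (2.1) cannot be replaced by any positive number.

**Theorem 4.6** (Inconsistency without monotonicity). *For every $c>0$ there is a model with $S=[-2,2]$, $\Theta=[0,1]$ and i.i.d. shocks taking four values, with these properties:*

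- *Conditions (A.1) and (A.3)–(A.5) hold, and the chains are uniformly ergodic.*
- *The map $\varphi$ is Lipschitz in $(s,\theta)$, and each $\varphi(\cdot,\varepsilon,\theta)$ is increasing or decreasing.*
- *With a single regime, $\limsup n^{-1}\log L_n<c$ almost surely.*

*Take $s_0=0$, $f(s)=\max(s,0)$, $G_N(x,y)=|x-y|$ and $\tau_N=N$. Draw the data from the stationary model at $\theta^0=0$, independently of $\omega$. Then $\theta^0$ is identified, and yet:*

*(a) Every exact SME satisfies $\hat\theta_N>2/9$ infinitely often almost surely, and $\liminf_N\mathbb P(\hat\theta_N>2/9)\ge1/2$.*

*(b) The almost sure statement persists if $\mathcal G_N$ is minimized over nonrandom finite sets $\Theta_N$ that are $e^{-cN}$-dense in $\Theta$ for infinitely many $N$.*

*(c) If instead the data have $\bar f\in(1/3,1/2)$, then $\theta^0=0$ is still identified, and almost surely every SME exceeds $2/9$ for all large $N$.*

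A small change in the estimator removes the difficulty. By Lemma 2.1, part (a) of the next theorem applies under the assumptions of [14] with (A.2) deleted.

**Theorem 4.7** (Consistency without monotonicity or contraction). *Let the shocks be i.i.d., assume (A.1), (B.1) and (A.5), and let $\theta^0$ be identified. Fix $s_0$.*

*(a) Let $\Theta_N\subset\Theta$ be nonrandom finite sets that converge to $\Theta$ in Hausdorff distance and satisfy $\log|\Theta_N|=o(N)$. Then every SME computed over $\Theta_{\tau_N}$ converges to $\theta^0$ almost surely.*

*(b) Let $\varphi$ be Lipschitz in $(s,\theta)$, uniformly in $\varepsilon$. In (3.1), average the simulated moments over $R_N$ independent paths of length $\tau_N$. If $R_N\to\infty$, then every SME computed over all of $\Theta$ converges to $\theta^0$ almost surely.*

Theorems 4.6(b) and 4.7(a) together give the exact threshold.

**Corollary 4.8** (The admissible grids). *Let $\Theta=[0,1]$, $\tau_N=N$ and $\Theta_N=\{0,1/M_N,\ldots,1\}$, with $M_N\to\infty$. The exact SME over $\Theta_N$ is strongly consistent in every identified model with i.i.d. shocks satisfying (A.1) and (A.3)–(A.5) if and only if $\log M_N=o(N)$.*

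## 5. Remarks

(i) *The role of monotonicity.* Condition (U) is (A.5) extended to solutions that may anticipate the shocks. Monotonicity traps every such solution between two nonanticipating ones. Condition (2.1) acts differently: it leaves too few distinguishable paths for any of them to exploit the future.

(ii) *Mixing.* Rapid mixing is no substitute for (U). In Theorem 4.6, every stationary chain is an i.i.d. sequence. The failure comes from the way common shocks couple the simulations at different parameter values.

(iii) *Scope of the converses.* Condition (U) characterizes the law (4.2), which, like that of [14], is uniform in $s_0$. For one fixed initial condition, (U) is sufficient but need not be necessary, since some stationary solutions may be unreachable from that point. We do not characterize consistency in that case. The converse in Theorem 4.3 concerns ergodic solutions only, whereas (4.3) also involves their mixtures. As in [14], the state space is compact throughout.

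## 6. Applications

### 6.1. An inventory model

Let $S=[0,1]$. Let $\Theta$ be a compact set of triples with $0\le\theta_1<\theta_2\le1$ and $\theta_3>0$. The demand shocks are i.i.d., positive and atomless, and

$$\varphi(s,\varepsilon,\theta)=\begin{cases}s-\theta_3\varepsilon,&\text{if }s-\theta_3\varepsilon>\theta_1,\\ \theta_2,&\text{otherwise.}\end{cases}$$

This rule is discontinuous and nonmonotone, and it does not contract between orders. Take $g_1=\max(s-\theta_3\varepsilon,0)$ and $g_2=\theta_2$, so that $L_n\le1$. The regime is constant near $(s,\theta)$ unless $\varepsilon=(s-\theta_1)/\theta_3$, so (B.3) holds. The state $\theta_2$ is reached from every point in bounded expected time, so (A.5) holds. By Theorems 4.3 and 4.5, the SME is strongly consistent whenever $\theta^0$ is identified.

### 6.2. A threshold autoregression

Let $S=[0,1]$ and $\Theta=[1/4,3/4]$. Let the shocks be i.i.d. uniform on $[0,1]$, and

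$$\varphi(s,\varepsilon,\theta)=\big(s+1_{\{s\ge\theta\}}+4\varepsilon\big)/6.$$

The Feller property fails at $s=\theta$. The envelopes differ only at that point. Under either envelope, the next state is uniform on an interval of length $2/3$ containing $[1/3,2/3]$. By Doeblin's theorem, each envelope has a unique invariant probability. These probabilities are atomless, so they coincide, and Theorem 4.4(b) applies.

### 6.3. A model in which the SME fails

Fix $\beta\in(0,1/2)$, and let $\langle y\rangle_\theta$ be the projection of $y$ onto $[-1-\theta,1+\theta]$. On $S=[-2,2]$, with $\theta\in[0,1]$, define

$$\varphi(s,\varepsilon,\theta)=\begin{cases}-s,&\text{with probability }1/2,\\ s,&\text{with probability }1/2-\beta,\\ \langle 21s+8\theta-4+\xi\rangle_\theta,&\text{with probability }\beta/2\text{ for each }\xi=\pm1.\end{cases}\tag{6.1}$$

We call a step of the third kind a *push*. At each fixed $\theta$, the state is soon absorbed in $\{\pm(1+\theta)\}$. But once the shocks are known, $\theta$ can be tuned so that the state stays near zero for the whole simulation. This is the model of Theorem 4.6.

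The failure is not confined to the boundary value $\theta^0=0$. For data drawn at any $\theta^0\in(0,2/9)$, Step 2 of the proof shows that $\mathcal G_N$ eventually has a zero in $(2/9,1]$. Thus some exact SME is inconsistent there too.

## 7. Proofs

**Proof of Lemma 2.1.** Let $h$ be increasing and $1$-Lipschitz. For $\theta'$ near $\theta$ and all $s'$, (A.4) gives

$$P_\theta h([s'-\kappa\mathbf 1])-\kappa\le P_{\theta'}h(s')\le P_\theta h([s'+\kappa\mathbf 1])+\kappa.$$

Let $(s',\theta')\to(s,\theta)$ and then $\kappa\to0$. By (A.3), $P_\theta h(s)$ is jointly continuous. Such functions $h$ span the Lipschitz functions, which are dense in $C(S)$. This proves (B.1).

If (A.2) also holds, then (A.4) gives

$$0\le(\overline\varphi-\underline\varphi)(s,\varepsilon,\theta)\le\varphi([s+2\kappa\mathbf 1],\varepsilon,\theta)-\varphi([s-2\kappa\mathbf 1],\varepsilon,\theta)+2\kappa\mathbf 1.$$

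By (A.3), the $Q$-integral of the right side tends to zero with $\kappa$. Hence the envelopes agree at $(s,\theta)$ for almost every $\varepsilon$, which is (B.2). □

**Proof of Lemma 4.1.** (a) Fix a metric on $Y=\Theta\times X$, and let $D(\omega)\in C(Y)$ be the distance to $K(\omega)$. Each evaluation $D(\omega)(y)$ is an infimum of Borel functions over $(s_0,\theta)$, hence measurable in $\omega$. Countably many evaluations generate the Borel sets of $C(Y)$, so $D$ agrees almost everywhere with a Borel map.

Apply Birkhoff's theorem to a countable convergence-determining class on the Polish space $\Omega\times C(Y)$. We obtain a set $\hat\Omega$ of full measure on which

$$\frac1N\sum_{n=1}^N\delta_{(T^n\omega,\,D(T^n\omega))}\ \longrightarrow\ \text{the law of }(\omega,D(\omega))\text{ under }\gamma.\tag{7.1}$$

Fix $\omega\in\hat\Omega$, and let $x^j$ be the path from $s_0^j$ at $\theta_j$. Passing to a subsequence, assume that the sample distributions converge to $\mu$. The measures

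$$\Pi_j=\frac1{N_j}\sum_{n=1}^{N_j}\delta_{(T^n\omega,\,D(T^n\omega),\,\theta_j,\,T^nx^j)}$$

on $\Omega\times C(Y)\times Y$ are tight, by (7.1) and the compactness of $Y$. Let $\Pi$ be a limit point, with coordinates $(\omega',g,\theta',x)$.

Since $(\theta_j,T^nx^j)\in K(T^n\omega)$, each $\Pi_j$ is carried by the closed set $\{g(\theta',x)=0\}$. Hence so is $\Pi$. By (7.1), under $\Pi$ the variable $\omega'$ has law $\gamma$ and $g=D(\omega')$ almost surely. Also $\theta'=\theta$. Therefore $(\theta,x)\in K(\omega')$ almost surely.

The shift is continuous, and it changes the $(\omega',x)$-marginal of $\Pi_j$ by at most $2/N_j$ in total variation. So the $(\omega',x)$-marginal of $\Pi$ is shift invariant. It is a stationary solution at $\theta$ with marginal law $\mu$.

(b) Decompose a stationary solution into ergodic components. Their first marginals are invariant and average to the ergodic measure $\gamma$, so almost all of them equal $\gamma$. Almost every component is also carried by $\{(\theta,x)\in K(\omega)\}$, and is therefore a stationary solution.

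Now let $\pi$ be ergodic with marginal law $\mu$. By Birkhoff's theorem, for almost every $\omega$ there is $x$ with $(\theta,x)\in K(\omega)$ and $N^{-1}\sum_{n=1}^N\delta_{x_n}\to\mu$. By the definition of $K(\omega)$, we can choose $\theta_N$ and $s_0^N$ such that $\|\theta_N-\theta\|\le1/N$ and $\|s_n(s_0^N,\omega,\theta_N)-x_n\|\le1/N$ for all $n\le N$. These have the required property. □

**Proof of Theorem 4.2.** Fix $\omega\in\hat\Omega$, and choose $(N_j,s_0^j,\theta_j)$ along which the upper limit of the left side of (4.1) is approached. By compactness, we may assume that $\theta_j$ and the sample distributions converge. Lemma 4.1(a) then gives "$\le$" for the upper limit.

By convexity of the norm, the right side of (4.1) is unchanged if $\mu$ is restricted to marginal laws of ergodic solutions. Apply Lemma 4.1(b) to countably many such solutions that approach the supremum. This gives "$\ge$" for the lower limit, and proves (4.1).

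Suppose that $\mathcal M(\theta)=\{\mu_\theta\}$ for all $\theta$, and fix $\omega\in\hat\Omega$ and $s_0$. By Lemma 4.1(a), $\nu_N(s_0,\omega,\theta)\to\mu_\theta$ for each $\theta$. Given $\theta_j\to\theta$, choose $N_j\ge j$ so that $\nu_{N_j}(s_0,\omega,\theta_j)$ is within Prokhorov distance $1/j$ of $\mu_{\theta_j}$. The same lemma gives $\mu_{\theta_j}\to\mu_\theta$. Thus $m(\theta)=\mu_\theta f$ is continuous, and (4.1) yields (4.2).

Conversely, (4.1) and (4.2) give $\mu f=\mu_\theta f$ for every $\mu\in\mathcal M(\theta)$ and every continuous $f$. Hence $\mathcal M(\theta)=\{\mu_\theta\}$.

For the last claim, use bounded convergence to choose $d$ with $\mathbb EZ_d<\epsilon/3$. Cut each path into $q=\lfloor N/d\rfloor$ blocks of length $d$ and a remainder. Then

$$Z_N(\omega)\le\frac1q\sum_{i=0}^{q-1}Z_d(T^{id}\omega)+\frac{2d\|f\|_\infty}{N}.$$

The summands are bounded and i.i.d., so Hoeffding's inequality [8] applies. □

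**Proof of Theorem 4.3.** Work on the event where $\omega\in\hat\Omega$ and the convergences of Section 3.3 hold. Let $\hat\theta_N\to\theta$ along a subsequence. By Lemma 4.1(a), along a further subsequence the sample distributions at $\hat\theta_N$ and at $\theta^0$ converge to some $\mu\in\mathcal M(\theta)$ and $\mu^0\in\mathcal M(\theta^0)$. Since $\mathcal G_N(\hat\theta_N)\le\mathcal G_N(\theta^0)+o(1)$, we get $G(\mu f,\bar f)\le G(\mu^0f,\bar f)$. By (4.3), $\theta=\theta^0$.

For the converse, take the parameters and initial conditions of Lemma 4.1(b) at the horizons $\tau_N$. Along them $\mathcal G_N\to G(\bar f,\bar f)=0$, whereas $\liminf_N\inf_\Theta\mathcal G_N\ge0$. So they form an SME. □

**Proof of Theorem 4.4.** The envelopes are increasing in $s$. Indeed, if $s\le t$ and $s'\to s$, then $s'\vee t\to t$ and $\varphi(s',\varepsilon,\theta')\le\varphi(s'\vee t,\varepsilon,\theta')$. This settles $\overline\varphi$, and $\underline\varphi$ is symmetric.

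If $(\theta,x)\in K(\omega)$, then

$$\underline\varphi(x_{n-1},\varepsilon_n,\theta)\le x_n\le\overline\varphi(x_{n-1},\varepsilon_n,\theta).$$

By induction, $\underline s_n\le x_n\le\overline s_n$. Hence, for $\mu\in\mathcal M(\theta)$ and $1$-Lipschitz $h$,

$$|\mu h-\mathbb Eh(\overline s_n)|\le\mathbb E\|\overline s_n-\underline s_n\|.$$

Under (a), this determines $\mu$.

Assume (b), and let $\mu_\theta$ be the common invariant probability. We use the standard backward iteration

$$U_n=\overline\varphi(\cdot,\varepsilon_1,\theta)\circ\cdots\circ\overline\varphi(\cdot,\varepsilon_n,\theta)(b).$$

It has the same law as $\overline s_n$ and decreases to a limit $U$. An increasing upper semicontinuous map is continuous along decreasing sequences. Therefore $U(\omega)=\overline\varphi(U(T\omega),\varepsilon_1,\theta)$. Since $U(T\omega)$ is independent of $\varepsilon_1$, the law of $U$ is invariant for $\overline\varphi$, and so equals $\mu_\theta$. Thus $\mathbb E\overline s_n\to\int s\,\mu_\theta(ds)$. By symmetry, $\mathbb E\underline s_n$ has the same limit. Since $\underline s_n\le\overline s_n$, condition (a) follows.

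Under (c), both envelopes have transition operator $P_\theta$, so (b) holds. □

The proofs of Theorems 4.5 and 4.7 use an approximate Poisson equation, in the spirit of Breiman's law of large numbers [2].

**Lemma 7.1.** *Assume (A.1), (B.1) and (A.5). Then $\mu_\theta$ is weakly continuous in $\theta$. Given a continuous real $f$ and $\epsilon>0$, there are $H>0$ and Borel functions $h_\theta$ with $|h_\theta|\le H$ such that $\Delta_\theta(y,z)=h_\theta(z)-P_\theta h_\theta(y)$ satisfies*

$$\Big|\frac1N\sum_{n=1}^Nf(y_n)-\mu_\theta f-\frac1N\sum_{n=1}^N\Delta_\theta(y_{n-1},y_n)\Big|\le\epsilon+\frac{2H}N\tag{7.2}$$

*for all $\theta$, $N$ and $y_0,\ldots,y_N\in S$. Moreover, for all $y$, $\theta$ and real $t$,*

$$\int\exp\{t\Delta_\theta(y,\varphi(y,\varepsilon,\theta))\}\,Q(d\varepsilon)\le e^{t^2H^2/2}.\tag{7.3}$$

**Proof.** If $\theta_i\to\theta$, then (B.1) gives $P_{\theta_i}h\to P_\theta h$ uniformly for continuous $h$. Hence every limit point of $\mu_{\theta_i}$ is invariant for $P_\theta$. So is every limit point of $d_i^{-1}\sum_{j=1}^{d_i}\delta_{y_i}P_{\theta_i}^j$, for any $y_i\in S$ and $d_i\to\infty$. By (A.5), all these limit points equal $\mu_\theta$.

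This proves continuity. By compactness, it also gives an integer $d$ such that $|d^{-1}\sum_{j=1}^dP_\theta^jf-\mu_\theta f|\le\epsilon$ on $S\times\Theta$. Put

$$h_\theta=\frac1d\sum_{i=1}^d\sum_{j=0}^{i-1}P_\theta^jf,\qquad H=1+d\|f\|_\infty.$$

Then $h_\theta-P_\theta h_\theta=f-d^{-1}\sum_{j=1}^dP_\theta^jf$. Summing this identity along $y_1,\ldots,y_N$ gives (7.2). Inequality (7.3) is Hoeffding's lemma [8] for a centered variable with values in an interval of length $2H$. □

**Proof of Theorem 4.5.** Fix $\theta$, a continuous real $f$ and $\epsilon>0$. Take $H$ and $\Delta=\Delta_\theta$ from Lemma 7.1. Put $t=\epsilon/H^2$ and $c=\epsilon^2/(4H^2)$.

*Step 1: ambiguous regimes are rare.* For $\delta>0$, let

$$\mathcal R_\delta(y,\varepsilon)=\{r(s',\varepsilon,\theta'):\ \|s'-y\|<\delta,\ \|\theta'-\theta\|<\delta\},$$

and let $q(\delta)=\sup_yQ(|\mathcal R_\delta(y,\varepsilon)|>1)$. If $y_i\to y$ and $\delta_i\to0$, then for almost every $\varepsilon$ the set $\mathcal R_{\delta_i}(y_i,\varepsilon)$ is eventually a singleton. By compactness and dominated convergence, $q(\delta)\to0$ as $\delta\to0$. Choose $\delta$ so that

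$$e^{2c}+q(\delta)Je^{2tH}\le e^{3c},$$

and so that $|f(y)-f(z)|\le\epsilon$ whenever $\|y-z\|\le\delta$.

*Step 2: a bound over all regime sequences.* Fix $y_0$. Call $(j_1,\ldots,j_N)$ *admissible* if the path $y_n=g_{j_n}(y_{n-1},\varepsilon_n,\theta)$ satisfies $j_n\in\mathcal R_\delta(y_{n-1},\varepsilon_n)$ for all $n\le N$. Let

$$W_N=\sum_{\text{admissible}}\exp\Big\{t\sum_{n=1}^N\Delta(y_{n-1},y_n)\Big\}.$$

The set $\mathcal R_\delta(y,\varepsilon)$ always contains $r(y,\varepsilon,\theta)$, and contains other regimes with probability at most $q(\delta)$. By (7.3) and the bound $|\Delta|\le2H$,

$$\int\sum_{j\in\mathcal R_\delta(y,\varepsilon)}e^{t\Delta(y,g_j(y,\varepsilon,\theta))}\,Q(d\varepsilon)\le e^{2c}+q(\delta)Je^{2tH}\le e^{3c}.$$

Conditioning successively on past shocks gives $\mathbb EW_N\le e^{3cN}$. The same bound holds with $-\Delta$ in place of $\Delta$. Since $t\epsilon=4c$, Markov's inequality shows that

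$$\text{some admissible path from }y_0\text{ has }\Big|\sum_{n=1}^N\Delta(y_{n-1},y_n)\Big|>\epsilon N\tag{7.4}$$

with probability at most $2e^{-cN}$.

*Step 3: approximation of arbitrary paths.* Put $\alpha=c/(2k)$. Choose a $(\delta/2)e^{-\alpha N}$-net of $S$ with $O(e^{cN/2})$ points. Let $A_N$ be the event that $\max_{n\le N}L_n\le e^{\alpha N}$ and that (7.4) fails at every point of the net. By (2.1) and Step 2, $\gamma(A_N)\to1$.

Let $\omega\in A_N$ and $(\theta,x)\in K(\omega)$. Then $(\theta,x)$ is a limit of simulated paths. Along a subsequence, these paths all use the same first $N$ regimes $j_1,\ldots,j_N$. By continuity, $x_n=g_{j_n}(x_{n-1},\varepsilon_n,\theta)$. Moreover, $j_n$ is a value of $r(\cdot,\varepsilon_n,\cdot)$ at points arbitrarily close to $(x_{n-1},\theta)$.

Start from a net point $y_0$ nearest to $x_0$ and apply the same regimes. Then $\|y_n-x_n\|\le\delta/2$ for $n\le N$, so the regime sequence is admissible from $y_0$. By (7.2) and the choice of $\delta$,

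$$\Big|\frac1N\sum_{n=1}^Nf(x_n)-\mu_\theta f\Big|\le3\epsilon+\frac{2H}N.$$

Integrate against any stationary solution at $\theta$, with marginal law $\mu$, and let $N\to\infty$. This gives $|\mu f-\mu_\theta f|\le3\epsilon$. Since $f$ and $\epsilon$ were arbitrary, $\mu=\mu_\theta$. □

**Proof of Theorem 4.6.** Use the model (6.1), with $\beta\log21<c$. Abbreviate $s_n(\theta)=s_n(0,\omega,\theta)$ and $m_N(\theta)=\nu_N(0,\omega,\theta)f$. Let $t_1$ be the time of the first push, and $B_N$ the number of pushes up to time $N$.

*Step 1: the assumptions.* Conditions (A.1) and (A.3) follow from continuity. The maps $s\mapsto\pm s$ satisfy (A.4), because $\big[\pm[s+\kappa]+\kappa\big]\ge\pm s$ and $\big[\pm[s-\kappa]-\kappa\big]\le\pm s$. A push is increasing in $s$ and $8$-Lipschitz in $\theta$, so it satisfies (A.4) for $|\theta'-\theta|<\kappa/8$. Also $L_n\le21^{B_n}$ and $B_n/n\to\beta$, which gives the bound on the exponent.

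Since $|8\theta-4+\xi|\le5$,

$$\text{a push sends every }s\text{ with }|s|\ge1/3\text{ to }(1+\theta)\operatorname{sign}s.\tag{7.5}$$

Hence the set $\{\pm(1+\theta)\}$ is invariant, and from either of its points the next state is uniform on it. Call this uniform law $\mu_\theta$.

From any $s$, at least one of the two pushes leads to a state of modulus at least $1$, and a second push then enters the invariant set. Thus $P_\theta^3(s,\cdot)\ge(\beta^2/2)\mu_\theta$. Doeblin's theorem gives (A.5) and uniform ergodicity. Finally, $\mu_\theta f=(1+\theta)/2$, so $\theta^0=0$ is identified whenever $\bar f\le1/2$.

*Step 2: a spurious exact fit.* For $\theta\le2/9$, we have $8\theta-3\le-(1+\theta)$, so $s_{t_1}(\theta)=-(1+\theta)$. By (7.5),

$$s_n(\theta)=(1+\theta)s_n(0),\qquad m_N(\theta)=(1+\theta)m_N(0)\qquad(0\le\theta\le2/9).\tag{7.6}$$

At the other end, $s_{t_1}(1)=2$, and so $s_n(1)=-2s_n(0)$ for all $n$. After time $t_1$, the $s_n(0)$ are i.i.d. fair signs. Hence $m_N(0)\to1/2$ and $m_N(1)\to1$ almost surely.

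For $N\ge t_1$, the numbers $s_N(2/9)$ and $s_N(1)$ are nonzero and have opposite signs. By continuity, $s_N(\theta_N)=0$ for some $\theta_N\in(2/9,1)$. By (7.5), the set $\{|s|\ge1/3\}$ is never left once entered. Therefore $|s_n(\theta_N)|<1/3$ for all $n\le N$, and $m_N(\theta_N)\le1/3$.

By the intermediate value theorem, if $\bar f\in(1/3,1)$, then almost surely

$$\mathcal G_N\text{ has a zero in }(2/9,1]\text{ for all large }N.\tag{7.7}$$

*Step 3: conclusion.* Under correct specification the data are i.i.d. fair signs. Put $V_N=N(m_N(0)-\tilde f_N)$. By (7.6), if $V_N\ge1$, then $\mathcal G_N\ge1/N$ on $[0,2/9]$.

Conditionally on $t_1$, the sequence $V_N$ is a nondegenerate centered random walk, up to a bounded term. The central limit theorem gives $\mathbb P(V_N\ge1)\to1/2$. Combined with Kolmogorov's zero–one law, it also gives $\limsup_jV_{N_j}/\sqrt{N_j}=\infty$ almost surely, along any fixed sequence $N_j\to\infty$. Together with (7.7), this proves (a).

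For (b), note that a push changes a gap $u$ between the paths at $\theta$ and $\theta'$ into one of at most $21u+8|\theta-\theta'|$. The other steps preserve the gap. Hence $m_N$ is $21^{B_N}$-Lipschitz. Along the indices at which $\Theta_N$ is $e^{-cN}$-dense, (7.7) gives, eventually,

$$\min_{\Theta_N}\mathcal G_N\le21^{B_N}e^{-cN}<1/N.$$

Almost surely $V_N\ge1$ for infinitely many of these indices, which proves (b).

For (c), (7.6) shows that $\min_{[0,2/9]}\mathcal G_N\to1/2-\bar f>0$. By (7.7), $\min_\Theta\mathcal G_N=0$ eventually, and the claim follows. □

**Proof of Theorem 4.7.** Treat each coordinate of $f$ separately, and fix $\epsilon>0$. Let $m_{R,N}(\theta)$ be the simulated moment averaged over $R$ independent paths of length $N$. Apply (7.3) successively to the $RN$ steps, and then use Markov's inequality and (7.2). With $c=\epsilon^2/(2H^2)$, for all $\theta$, $R$ and $N\ge2H/\epsilon$,

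$$\mathbb P\big(|m_{R,N}(\theta)-\mu_\theta f|>3\epsilon\big)\le2e^{-cRN}.\tag{7.8}$$

In case (a), $\sum_N|\Theta_N|e^{-cN}<\infty$. By the Borel–Cantelli lemma, $\max_{\theta\in\Theta_N}|m_{1,N}(\theta)-\mu_\theta f|\to0$ almost surely.

In case (b), there is $L\ge1$ such that every $s_n$ with $n\le N$ is $L^N$-Lipschitz in $\theta$. Choose an $L^{-N}/N$-net of $\Theta$ with at most $e^{CN}$ points, where $C$ does not depend on $N$. For $R\ge2C/c$, (7.8) bounds the probability of an error above $3\epsilon$ somewhere on the net by $2e^{-cRN/2}$. This bound is summable over all pairs $(R,N)$. By the Borel–Cantelli lemma and the uniform continuity of $f$ and of $\theta\mapsto\mu_\theta f$,

$$\sup_{\theta\in\Theta}|m_{R,N}(\theta)-\mu_\theta f|\to0\quad\text{almost surely as }\min(R,N)\to\infty.$$

In both cases, $\mathcal G_N(\theta)-G(\mu_\theta f,\bar f)\to0$ uniformly over the search set. The search sets contain points converging to $\theta^0$, and $G(\mu_\theta f,\bar f)$ is continuous in $\theta$. Hence every limit point of an SME minimizes this function, and so equals $\theta^0$. □

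**Proof of Corollary 4.8.** Sufficiency follows from Lemma 2.1 and Theorem 4.7(a). If $\log M_N\ne o(N)$, then there is $c>0$ with $M_N\ge e^{cN}$ infinitely often, and Theorem 4.6(b) applies. □

## References

[1] Bertsekas, D. P. and Shreve, S. E. (1978). *Stochastic Optimal Control: The Discrete Time Case.* Academic Press, New York.

[2] Breiman, L. (1960). The strong law of large numbers for a class of Markov chains. *Ann. Math. Statist.* **31** 801–803.

[3] Cao, Y. (2006). On growth rates of sub-additive functions for semi-flows: Determined and random cases. *J. Differential Equations* **231** 1–17.

[4] Crauel, H. (1990). Extremal exponents of random dynamical systems do not vanish. *J. Dynam. Differential Equations* **2** 245–291.

[5] Duffie, D. and Singleton, K. J. (1993). Simulated moments estimation of Markov models of asset prices. *Econometrica* **61** 929–952.

[6] Forneron, J.-J. (2023). A sieve-SMM estimator for dynamic models. *Econometrica* **91** 943–977.

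[7] Gorodetski, A. and Kleptsyn, V. (2021). Parametric Furstenberg theorem on random products of $SL(2,\mathbb R)$ matrices. *Adv. Math.* **378** 107522.

[8] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[9] Hopenhayn, H. A. and Prescott, E. C. (1992). Stochastic monotonicity and stationary distributions for dynamic economies. *Econometrica* **60** 1387–1406.

[10] Jäger, T. and Keller, G. (2012). Random minimality and continuity of invariant graphs in random dynamical systems. arXiv:1211.5885.

[11] Kamihigashi, T. and Stachurski, J. (2026). Stationary distributions in monotone Markov models: Theory and applications. arXiv:2604.03979.

[12] Ledrappier, F. (1986). Positivity of the exponent for stationary sequences of matrices. In *Lyapunov Exponents. Lecture Notes in Math.* **1186** 56–73. Springer, Berlin.

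[13] Santos, M. S. (2004). Simulation-based estimation of dynamic models with continuous equilibrium solutions. *J. Math. Econom.* **40** 465–491.

[14] Santos, M. S. (2010). Consistency properties of a simulation-based estimator for dynamic processes. *Ann. Appl. Probab.* **20** 196–213.

[15] Sturman, R. and Stark, J. (2000). Semi-uniform ergodic theorems and applications to forced systems. *Nonlinearity* **13** 113–143.

[16] Zhang, M., Zheng, Z. and Zhou, Z. (2013). Semi-uniform sub-additive ergodic theorems for discontinuous skew-product transformations. *Proc. Amer. Math. Soc.* **141** 3195–3206.
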